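\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathsf{L}^2}
\renewcommand{\H}{\mathsf{H}^1}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
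\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[All limits of Robin Laplacians]{All limits of Robin Laplacians in arbitrarily perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\beta>0$. We consider Laplacians in subdomains $\Omega_\eps\subset\Omega$ with Robin coefficients $\gamma_\eps\ge\beta$. Nothing is assumed about the size, shape, number or position of the holes. We prove that a subsequence always converges in the norm resolvent sense. The limit form is the sum of the Dirichlet integral, the Robin energy of a rectifiable crack, and a Markovian strange term which commutes with multiplication by Lipschitz functions. For $n\ge3$ we prove the converse: every form of this type is a limit of Robin forms in smooth subdomains with the constant coefficient $\beta$. This determines the closure of the set of Robin Laplacians, as Dal Maso and Mosco did for Dirichlet Laplacians.
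\end{abstract}
\maketitle

\section{Introduction}

\subsection{The strange term for arbitrary holes}
Let $\Omega_\eps$ be obtained by removing holes from a bounded domain $\Omega\subset\R^n$. Consider the problem
\begin{equation}\label{bvp}
-\Delta u_\eps+u_\eps=f\ \text{ in }\Omega_\eps,\qquad
\partial_\nu u_\eps+\gamma_\eps u_\eps=0\ \text{ on }\partial\Omega_\eps,
\end{equation}
where $\gamma_\eps=\infty$ means the Dirichlet condition. For small periodically placed holes, Kaizu \cite{Ka89} and Brillard \cite{Br88} found that a constant potential appears in the limit. It is the Robin version of the strange term of Marchenko--Khruslov and Cioranescu--Murat \cite{MK06,CM82}. Khrabustovskyi and Plum \cite{KP} proved that for balls the convergence holds in the operator norm, with a rate.

What happens if the holes are arbitrary? For Dirichlet holes the answer is due to Dal Maso and Mosco \cite{DMM}. Every sequence has a convergent subsequence, the limits are the operators $-\Delta+\mu$ with capacitary measures $\mu$, and every such $\mu$ occurs. For Robin holes a comparable theory has been missing, as noted recently in \cite{Sa26}. Such holes can line up into walls, sieves and networks of thin channels. There are then no uniformly bounded extension operators, and the limit of $u_\eps$ need not belong to $\H(\Omega)$.

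\subsection{Main results}
We answer the question under the single assumption $\gamma_\eps\ge\beta>0$. Along a subsequence, the resolvents of \eqref{bvp} converge in norm to the resolvent of a form
\begin{equation}\label{intro}
\fa[u]=\int|\nabla u|^2\,dx+\beta\int_K\big((u^+)^2+(u^-)^2\big)\,d\HH^{n-1}+\fs[u].
\end{equation}
Here $K$ is a rectifiable set across which $u$ may jump, and $u^\pm$ are the traces on its two sides. The strange term $\fs$ is nonnegative and has two properties: it decreases under contractions, and $\fs[\varphi u,v]=\fs[u,\varphi v]$ for Lipschitz $\varphi$ (Theorem~\ref{th1}).

Our principal result is that for $n\ge3$ \emph{there are no other restrictions}. Every form \eqref{intro} is a limit of problems \eqref{bvp} with smooth $\Omega_\eps$ and $\gamma_\eps\equiv\beta$ (Theorem~\ref{th2}). If there are no jumps, then $\fs$ is a capacitary potential (Theorem~\ref{th3}). In general it is not: it can, for instance, couple three boundary values along a Cantor set (Example~\ref{ex}).

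We do not prove the converse for $n=2$, because our construction needs room for channels to pass each other. Sequences with $\inf\gamma_\eps\to0$ are not considered.

\subsection{Previous works}
Operator estimates for non-periodic, separated holes of regular shape were obtained by Borisov and K\v r\'\i\v z \cite{BK,Bo}. Dancer and Daners \cite{DD} showed that a perturbation of the boundary can increase the Robin coefficient or produce the Dirichlet condition. Bucur, Giacomini and Trebeschi \cite{BGT16,BGT22} proved stability theorems under geometric hypotheses on the domains. For Neumann cracks that concentrate on a given hypersurface, the limits were characterised by Dal Maso, Franzina and Zucco \cite{DFZ}.

The treatment of Robin energies in $SBV$ is due to Bucur and Giacomini \cite{BG10,BG16}. The compactness and lower semicontinuity arguments of Lemmas~\ref{l:trans} and \ref{l:lsc} are essentially theirs. Camar-Eddine and Seppecher \cite{CS} used thin conducting fibres to find the closure of the set of diffusion functionals. We also use fibres, but here their surface carries energy and has to vanish in the limit. We achieve this by combining a piecewise Poincar\'e inequality in the spirit of \cite{Go,Fr}, the graph sparsification theorem of \cite{BSS}, and an embedding lemma for tubes of different widths. That lemma is modelled on the Kolmogorov--Barzdin theorem (see \cite{GG}) and on the averaging argument of Federer and Fleming.

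\section{Setting of the problem and main results}

Let $n\ge2$, let $\beta>0$, and let $\Omega\subset\R^n$ be bounded and open. Functions are real and are extended by zero to $\R^n$. The norm and scalar product in $\L$ are $\|\cdot\|$ and $(\cdot,\cdot)$. We write $\HH=\HH^{n-1}$, and inclusions between jump sets are understood up to $\HH$-null sets.

A \emph{form} is a lower semicontinuous quadratic functional $\fa:\L(\Omega)\to[0,\infty]$. Its domain $\dom\fa=\{\fa<\infty\}$ need not be dense. Its resolvent $\Res_\fa$ sends $f$ to the minimiser of $\fa[u]+\|u\|^2-2(f,u)$. For $\bu=(u_1,\dots,u_m)$ we put $\fa[\bu]=\sum_i\fa[u_i]$.

Given a Lipschitz open set $G\subset\Omega$ and a Borel function $\gamma:\partial G\to[\beta,\infty]$, the \emph{Robin form} is
\[
\fa_{G,\gamma}[u]=\int_G|\nabla u|^2\,dx+\int_{\partial G}\gamma u^2\,d\HH\qquad\text{if }u\in\H(G)\text{ and }u=0\text{ outside }G,
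\]
and $\infty$ otherwise. For $G=\Omega_\eps$ and $\gamma=\gamma_\eps$, its resolvent solves \eqref{bvp}.

Let $\S$ be the space of bounded, compactly supported $u\in SBV(\R^n)$ whose approximate gradient $\nabla u$ lies in $\L$ and whose jump set satisfies $\HH(J_u)<\infty$; see \cite{AFP}. For $u\in\S$ and a countably $\HH$-rectifiable Borel set $K$, put
\[
\fr_K[u]=\int|\nabla u|^2\,dx+\beta\int_K\big((u^+)^2+(u^-)^2\big)\,d\HH .
\]
A \emph{contraction} is a $1$-Lipschitz map $\Phi:\R\to\R$ with $\Phi(0)=0$. The letter $\varphi$ stands for a bounded Lipschitz function on $\R^n$, unless stated otherwise.

\begin{definition}\label{def}
A form $\fa$ is a \emph{relaxed Robin form}, written $\fa\in\RR(\Omega)$, if $\D=\dom\fa\cap\S$ is a core of $\fa$ and there is a countably rectifiable set $K$ with the following properties.
\begin{enumerate}
\item[(i)] If $u\in\D$, then $J_u\subset K$, $\varphi u\in\D$ and $\Phi(u)\in\D$ for all $\varphi$ and all contractions $\Phi$.
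\item[(ii)] On $\D$ one has $\fa=\fr_K+\fs$, where
\[
0\le\fs[\Phi(u)]\le\fs[u],\qquad\fs[\varphi u,v]=\fs[u,\varphi v].
\]
\end{enumerate}
\end{definition}

Every Robin form is of this type, with $K=\partial G$ and $\fs[u]=\int_{\partial G}(\gamma-\beta)u^2\,d\HH$. Let $\Pi_h$ be the operator of averaging over the cubes of a grid of mesh $h$.

\begin{theorem}\label{th1}
Let $n\ge2$. Every sequence $\fa_k\in\RR(\Omega)$, in particular every sequence of Robin forms, has a subsequence such that
\[
\|\Res_{\fa_k}-\Res_\fa\|_{\L\to\L}\to0\quad\text{for some }\fa\in\RR(\Omega).
\]
The resolvents are compact, and for all $\fa,\fb\in\RR(\Omega)$ and $h>0$
\begin{equation}\label{opest}
\|\Res_\fa-\Res_\fb\|\le\|\Pi_h(\Res_\fa-\Res_\fb)\Pi_h\|+Ch^{1/2},\qquad C=C(n,\beta,\Omega).
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $n\ge3$ and let $\Omega$ be Lipschitz. For every $\fa\in\RR(\Omega)$ there are smooth open sets $G_k\Subset\Omega$ such that the resolvents of $\fa_{G_k,\beta}$ converge in norm to $\Res_\fa$. Thus $\RR(\Omega)$ is exactly the norm resolvent closure of the set of Robin forms.
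\end{theorem}

Norm convergence of compact resolvents implies convergence of all eigenvalues. Hence, in the setting of Theorem~\ref{th2}, a continuous function of finitely many eigenvalues of the resolvent attains its minimum on $\RR(\Omega)$, and this minimum equals its infimum over smooth domains.

\begin{theorem}\label{th3}
Let $\fa\in\RR(\Omega)$ and $\D\subset\H(\R^n)$. Then there is a Borel measure $\mu$, with values in $[0,\infty]$ and vanishing on sets of zero capacity, such that
\[
\fa[u]=\int|\nabla u|^2\,dx+\int\tilde u^2\,d\mu,\qquad\dom\fa=\H(\R^n)\cap\L(\mu),
\]
where $\tilde u$ is the quasi-continuous representative. This applies to every limit of Robin forms $\fa_{G_k,\gamma_k}$ with $\inf\gamma_k\to\infty$.
\end{theorem}

\begin{example}\label{ex}
Potentials, additional boundary terms and the transmission terms $\int_Kc\,(u^+-u^-)^2d\HH$ of a sieve, with $c\geq0$, all have the properties required of $\fs$. Here is a less familiar term.

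Let $n\ge3$. Take a self-similar Cantor set in a hyperplane, with $N$ pieces of ratio $\lambda$ and natural measure $\varkappa$, where $N\lambda^{n-1}<1<N\lambda^{n-2}$. Let $G$ be the union of three disjoint self-similar trees of tubes, each accumulating at this set. The first inequality gives $\HH(\partial G)<\infty$. For $u\in\H(G)$, consider the means of $u$ over the junctions of generation $k$ in the $i$th tree. By Poincar\'e's inequality they differ from those of generation $k+1$ by $O((N\lambda^{n-2})^{-k/2})\|\nabla u\|$ in $\L(\varkappa)$. So they converge to a boundary value $u_{(i)}\in\L(\varkappa)$. Adding
\[
\fs[u]=\sum_{i<j}\int(u_{(i)}-u_{(j)})^2\,d\varkappa
\]
to $\fr_{\partial G}$ gives a relaxed Robin form. It couples three boundary values on a set of zero area.
\end{example}

Sections~\ref{s:tools} and \ref{s:est} contain the tools, and Section~\ref{s:comp} proves Theorem~\ref{th1}. The main construction is in Section~\ref{s:real}. Theorems~\ref{th2} and \ref{th3} are proved in Sections~\ref{s:dens} and \ref{s:nocrack}.

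\section{Abstract tools}\label{s:tools}

We write $\fa_k\to\fa$ for $\Gamma$-convergence in $\L$. This means that $\fa[u]\le\liminf\fa_k[u_k]$ whenever $u_k\to u$, and that $\fa_k[u_k]\to\fa[u]$ for some \emph{recovery sequence} $u_k\to u$. Every sequence of forms has a subsequence converging to a form \cite[Theorems 8.5 and 11.10]{DM}. If $u_k$ is a recovery sequence for $u\in\dom\fa$, and $v_k\to v$ with $\fa_k[v_k]$ bounded, then
\begin{equation}\label{recov}
\fa_k[u_k,v_k]\to\fa[u,v].
\end{equation}
This follows by applying the lower bound to $u_k+tv_k$ and letting $t\to0$ from both sides.

We use three known theorems.

\begin{theorem}[Ambrosio; {\cite[Theorems 4.7, 4.8]{AFP}}]\label{amb}
Let $u_k\in\S$ be uniformly bounded and supported in a fixed ball. If $u_k\to u$ in $\L$ and $\|\nabla u_k\|^2+\HH(J_{u_k})\le C$, then $u\in\S$ and $\nabla u_k\rightharpoonup\nabla u$ in $\L$.
\end{theorem}

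\begin{theorem}[{\cite[Theorem 3.1]{CT}}]\label{ct}
Let $\bw\in\S^m$ be supported in an open cube $U$. There are uniformly bounded $\bw_k\in SBV(U;\R^m)$ with the following properties. The jump set of $\bw_k$ is, up to a null set, a finite union $\Sigma_k$ of $(n-1)$-simplices intersected with $U$, and $\bw_k\in W^{1,\infty}(U\setminus\Sigma_k)$. One has $\bw_k\to\bw$ and $\nabla\bw_k\to\nabla\bw$ in $\L$. For every $A\Subset U$ and every continuous symmetric $\phi\ge0$,
\[
\limsup_k\int_{\overline A\cap\Sigma_k}\phi(\bw_k^+,\bw_k^-)\,d\HH\le\int_{\overline A\cap J_\bw}\phi(\bw^+,\bw^-)\,d\HH .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BSS}}]\label{bss}
Let $\sigma>0$, and let $N[z]=\sum c_{pq}(z_p-z_q)^2$, $c_{pq}\ge0$, be the energy of a graph with $k$ vertices. There is a reweighted subgraph with at most $C_\sigma k$ edges whose energy satisfies $N\le N'\le(1+\sigma)N$.
\end{theorem}

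The conditions on the strange term allow us to localise it.

\begin{lemma}\label{l:meas}
Let $\fa\in\RR(\Omega)$ and $u,v\in\D$. There is a signed measure $\fs(u,v)$, symmetric and bilinear in $u,v$, such that $\int\varphi\,d\fs(u,v)=\fs[\varphi u,v]$. Its total variation is at most $\fs[u]^{1/2}\fs[v]^{1/2}$. Writing $\fs(u)=\fs(u,u)$, one has
\[
\fs[\varphi u]\le\|\varphi\|_\infty^2\fs[u],\qquad0\le\fs(u\wedge c)\le\fs(u)\quad\text{for all constants }c\ge0.
\]
\end{lemma}

\begin{proof}
If $\varphi\ge0$ and $t>0$, then $\fs[(\varphi+t)u,u]=\fs[\sqrt{\varphi+t}\,u]\ge0$. So $\varphi\mapsto\fs[\varphi u,u]$ is a positive functional. This gives $\fs(u)$ and the bound for $\fs[\varphi u]=\int\varphi^2d\fs(u)$. Polarisation gives $\fs(u,v)$, and the Cauchy--Schwarz inequality bounds its total variation.

Let $a=u\wedge c$ and $b=u-a$. For $t,\varphi\ge0$ we have $(a+t\varphi b)\wedge c=a$, hence $\fs[a]\le\fs[a+t\varphi b]$. Letting $t\downarrow0$ gives $\fs(a,b)\ge0$. Therefore $\fs(u)\ge\fs(a)$.
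\end{proof}

\section{Useful estimates}\label{s:est}

\begin{lemma}\label{l:trans}
For $\fa\in\RR(\Omega)$, $u\in\dom\fa$ and $y\in\R^n$,
\begin{equation}\label{trans}
\|u\|^2\le C\fa[u],\qquad\|u(\cdot+y)-u\|^2\le C|y|\,\fa[u],\qquad C=C(n,\beta,\Omega).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $u\in\D$. The total variation of $u|u|$ is at most $2\|u\|\fa[u]^{1/2}+\fa[u]/\beta$. Poincar\'e's inequality in $BV$ gives the first estimate. The second follows from the translation estimate in $BV$, since $|s-t|^2\le2\big|s|s|-t|t|\big|$.
\end{proof}

Let $T_j(t)=\operatorname{sign}(t)\min\{(|t|-1/j)_+,j\}$. Fix countably rectifiable sets $K_k$. Call a sequence $v_k\in\S$ \emph{admissible} if it is uniformly bounded, is supported in a fixed ball, converges in $\L$, and satisfies $J_{v_k}\subset K_k$ and $\sup_k\fr_{K_k}[v_k]<\infty$. For such a sequence,
\begin{equation}\label{area}
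\HH\big(\{x\in K_k:\max|v_k^\pm(x)|>1/j\}\big)\le j^2\fr_{K_k}[v_k]/\beta .
\end{equation}
Hence Theorem~\ref{amb} applies to $T_jv_k$ for every fixed $j$.

\begin{lemma}\label{l:lsc}
Let $v_k\to v\in\S$, and let $\bw_k\to\bw\in\S^m$, where $v_k$ and all components of $\bw_k$ are admissible.
\begin{enumerate}
\item[(a)] If $|Y_k|\to0$, then $\|\nabla v\|^2\le\liminf\int_{\R^n\setminus Y_k}|\nabla v_k|^2\,dx$.
\item[(b)] For each component, $w_k\nabla v_k\rightharpoonup w\nabla v$ in $\L$.
\item[(c)] Let $\eta\ge0$ be continuous, nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. Then
\[
\int_{J_\bw}\big(\eta(v^+)+\eta(v^-)\big)d\HH\le\liminf_k\int_{K_k}\big(\eta(v_k^+)+\eta(v_k^-)\big)d\HH .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $1_{\R^n\setminus Y_k}\nabla T_jv_k\rightharpoonup\nabla T_jv$ and $|\nabla T_jv_k|\le|\nabla v_k|$. Let $j\to\infty$.

(b) By \eqref{area} for $w_k$, Theorem~\ref{amb} applies to both $T_jw_k$ and $v_kT_jw_k$. Thus $(T_jw_k)\nabla v_k\rightharpoonup(T_jw)\nabla v$. It remains to note that $|T_jw_k-w_k|\le1/j$ for large $j$.

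(c) Since $\eta(T_jt)\le\eta(t)$ and $J_{T_j\bw}$ increases to $J_\bw$, we may replace all functions by their truncations. Then $\mathbf U_k=(v_k,\bw_k)$ has jump sets of bounded measure.

Consider first one dimension. Along a subsequence, the jump points of $\mathbf U_k$ converge to finitely many points, and between its jumps $\mathbf U_k$ is uniformly $\frac12$-H\"older. Every jump point $t_0$ of the limit is approached by jump points of $\mathbf U_k$. The left value of $v_k$ at the first of these tends to $v(t_0-)$, and the right value at the last tends to $v(t_0+)$. This proves (c) for $n=1$.

In general, apply this on lines parallel to a unit vector $\xi$, inside an open set $A$. The slicing theorem \cite[Theorem 3.108]{AFP} and Fatou's lemma show that the $\liminf$ of the integrals over $K_k\cap A$ is at least $\int_{J_\bw\cap A}(\eta(v^+)+\eta(v^-))|\nu\cdot\xi|\,d\HH$. Take the supremum over finite families of disjoint sets $A$, each with its own direction $\xi$.
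\end{proof}

The next lemma connects two arbitrary arrangements of discs by disjoint tubes. Put $d=n-1$, and write $v_D$ for the mean of $v$ over $D$.

\begin{lemma}\label{l:braid}
Let $d\ge2$. There are $L,C$, depending only on $d$, with the following property. Let $r_e,w_e>0$ for $e=1,\dots,M$. For $i=0,1$, let $\square_e^i\subset[-1,1]^d\times\{i\}$ be disjoint open $d$-cubes of side $Lr_e$. Then there are disjoint open sets $O_e\subset(-2,2)^d\times(0,1)$ and numbers $R_e$ such that:
\begin{enumerate}
\item[(a)] near height $i$, the set $O_e$ is an oblique cylinder over a disc $D_e^i\subset\square_e^i$ of radius $r_e$;
\item[(b)] $\HH\big(\bigcup_e\partial O_e\big)\le C\sum_er_e^{d-1}$;
\item[(c)] $|v_{D^1_e}-v_{D^0_e}|^2\le R_e\int_{O_e}|\nabla v|^2\,dx$ for $v\in\H(O_e)$, and $\sum_ew_eR_e\le C\sum_ew_er_e^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We insert the tubes one at a time along random axes, pushing the earlier tubes aside.

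\emph{The axes.} Let $y_e:[0,1]\to\R^d$ be affine on $[0,\frac12]$ and on $[\frac12,1]$. Its values at $0$ and $1$ are uniformly distributed in the concentric half-size cubes of $\square_e^0$ and $\square_e^1$. Its value at $\frac12$ is uniformly distributed in $[-1,1]^d$. All these choices are independent. Put
\[
s=|x-y_e(t)|,\qquad h_e(x,t)=(2r_e/s)^{d-1}1_{\{s<2r_e\}},\qquad\bar h_e=\mathbb E\,h_e .
\]
Let $L\ge32$ and $t\le\frac12$. The density of $y_e(t)$ is at most $C\max\{t,Lr_e\}^{-d}$, so $\bar h_e\le Cr_e^d\max\{t,Lr_e\}^{-d}$. Suppose $\bar h_e(x,t)\ne0$. If $t\le Lr_e/32$, then $x\in\square_e^0$, which holds for at most one $e$. Otherwise $\square_e^0$ lies within distance $Ct$ of $x$, and the sum of $(Lr_e)^d$ over such $e$ is at most $Ct^d$. The case $t\ge\frac12$ is symmetric. Hence
\begin{equation}\label{sumh}
\sum_e\bar h_e\le CL^{-d}.
\end{equation}

\emph{The push.} Let $\Psi_e$ preserve $t$, fix the points with $s\ge2r_e$, and move the other points radially away from $y_e(t)$, from distance $s$ to distance $r_e+s/2$. It is a locally bi-Lipschitz map from the complement of the axis onto the complement of $\{s\le r_e\}$. Up to a uniformly bi-Lipschitz shear, its singular values for $s<2r_e$ are $1$, $\frac12$, and $d-1$ times a number comparable to $r_e/s$. So in this region the distortion of $d$-dimensional area is at most $C_0h_e$. Since $3-d\le d-1$, the same bound holds for $|D\Psi_e|^2/\det D\Psi_e$.

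At step $e$, remove the new axis from the earlier tubes, apply $\Psi_e$ to them, and add the tube $O_e=\{s<r_e\}$. The tubes stay disjoint. Their lateral boundaries lie in the image of the old ones together with $\{s=r_e\}$. Near heights $0$ and $1$, the map $\Psi_e$ only moves points over its own cubes, so (a) holds.

\emph{The resistances.} At every stage, $O_e$ is the image of an open subset of $\{|y|<r_e\}\times(0,1)$ under a height-preserving locally bi-Lipschitz map $\Xi_e$. Initially $\Xi_e(y,t)=(y+y_e(t),t)$. The omitted set is a countable union of Lipschitz curves. Since $d\ge2$, it misses $\{y\}\times(0,1)$ for almost every $y$. Integration along the curves $\Xi_e(y,\cdot)$ and the Cauchy--Schwarz inequality give the first inequality in (c), with
\[
R_e=|D_e^0|^{-2}\iint\frac{|\partial_t\Xi_e|^2}{\det D\Xi_e}\,dy\,dt .
\]

\emph{Averaging.} After step $k$, let $W_k$ be the sum of two measures on the slab. The first is the area measure on the lateral boundaries, divided by $\sum r_e^{d-1}$. The second is the sum over $e\le k$ of the images under $\Xi_e$ of $w_e$ times the integrand of $R_e$, divided by $\sum w_er_e^{-d}$. The tube inserted at step $k$ contributes a mass of at most $m_k$, where the $m_k$ are deterministic and $\sum m_k\le C$.

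Put $\chi_k=1+2C_0\sum_{e>k}\bar h_e$. By \eqref{sumh} we can fix $L$ so that $\chi_k\le2$. The map $\Psi_k$ is the identity where $h_k=0$, and elsewhere it multiplies mass by at most $C_0h_k$. Averaging over the $k$th axis therefore gives
\[
\mathbb E\int\chi_k\,dW_k\le\int(\chi_k+2C_0\bar h_k)\,dW_{k-1}+2m_k=\int\chi_{k-1}\,dW_{k-1}+2m_k .
\]
So $W_M$ has mass at most $C$ for some choice of the axes. This proves (b) and (c).
\end{proof}

\section{Compactness}\label{s:comp}

\subsection{Proof of Theorem~\ref{th1}}
By \eqref{trans}, $\|u-\Pi_hu\|^2\le Ch\,\fa[u]$. Since $\fa[\Res_\fa f]\le\|f\|^2$, we get $\|(\mathrm I-\Pi_h)\Res_\fa\|\le Ch^{1/2}$. This gives compactness of $\Res_\fa$ and, by self-adjointness, \eqref{opest}.

Pass to a subsequence with $\fa_k\to\fa$. The limit inherits \eqref{trans}, and sequences of bounded energy are precompact in $\L$. Hence minimisers converge, that is, $\Res_{\fa_k}\to\Res_\fa$ strongly. By \eqref{opest} the convergence holds in norm. In particular, on $\RR(\Omega)$ the $\Gamma$-convergence and the norm resolvent convergence coincide. It remains to show that $\fa\in\RR(\Omega)$. Let $K_k,\fs_k,\D_k$ be the data of $\fa_k$.

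\emph{The core.} The inequalities $\fa_k[\Phi(u)]\le\fa_k[u]$ and $\fa_k[\varphi u]\le C_\varphi\fa_k[u]$ (see Lemma~\ref{l:meas}) pass to the limit. For $u\in\dom\fa$, take a recovery sequence $u_k\in\D_k$. Then $T_ju\in\S$, by \eqref{area} and Theorem~\ref{amb}. Since $\fa[T_ju]\le\fa[u]$ and $T_ju\to u$ in $\L$, the convergence holds in the form norm. So $\D$ is a core, and it is stable under $\varphi$ and $\Phi$. By truncation, every $u\in\D$ has an admissible recovery sequence in $\D_k$.

\emph{The crack.} Let $(w_i)$ be dense in $\D$ for the form norm, and put $K=\bigcup_iJ_{w_i}$. Lemma~\ref{l:lsc}(a),(c) gives $\fr_{K\cup J_u}[u]\le\fa[u]$ for $u\in\D$. Applying this to $u-w_i$, we obtain
\[
\beta\int_{J_u\setminus K}(u^+-u^-)^2\,d\HH\le2\fa[u-w_i].
\]
Hence $J_u\subset K$, and $\fs=\fa-\fr_K\ge0$.

\emph{Contractions.} Given $\Phi$, let $\Phi_1$ be the contraction with $\Phi_1'=(1-\Phi'^2)^{1/2}$. The function $\eta(t)=t^2-\Phi(t)^2$ satisfies the assumptions of Lemma~\ref{l:lsc}(c). For an admissible recovery sequence,
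\[
\fa_k[u_k]\ge\fa_k[\Phi(u_k)]+\|\nabla\Phi_1(u_k)\|^2+\beta\int_{K_k}\big(\eta(u_k^+)+\eta(u_k^-)\big)d\HH .
\]
By Lemma~\ref{l:lsc}, the same inequality holds for $\fa$, $u$ and $K$. This says precisely that $\fs[u]\ge\fs[\Phi(u)]$.

\emph{Commutation.} For admissible recovery sequences of $u,v\in\D$,
\[
\fa_k[u_k,\varphi v_k]-\fa_k[\varphi u_k,v_k]=\int\nabla\varphi\cdot(v_k\nabla u_k-u_k\nabla v_k)\,dx .
\]
By \eqref{recov} and Lemma~\ref{l:lsc}(b), this identity passes to the limit. The form $\fr_K$ satisfies the same identity, so $\fs[u,\varphi v]=\fs[\varphi u,v]$. \qed

\subsection{Two classes of attainable forms}
From now on, until the end of Section~\ref{s:dens}, let $n\ge3$. For a bounded open set $B$, let $\CC(B)\subset\RR(B)$ be the closure of the set of forms $\fa_{G,\beta}$ with smooth $G\Subset B$.

\begin{lemma}\label{l:pot}
If $\fb\in\CC(B)$ and $0\le V\in\mathsf L^\infty$, then the form $\fb[u]+\int Vu^2dx$ belongs to $\CC(B)$.
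\end{lemma}

\begin{proof}
Continuous perturbations preserve $\Gamma$-convergence, so we may take $\fb=\fa_{G,\beta}$. Approximating $V$ boundedly and almost everywhere, we may also assume $V\in C_c(G)$.

We now use the classical perforation \cite{Ka89}. At the points $x_i\in\eps\mathbb Z^n$, remove closed balls $B_i$ with $\beta\HH(\partial B_i)=V(x_i)\eps^n$. Their radii satisfy $d_i\le C\eps^{n/(n-1)}$. Restrictions of functions in $C^1(\overline G)$ give the upper bound.

For the lower bound, let $u_\eps\to u$ have bounded energy. Extend $u_\eps$ into the holes so that it is bounded in $\H(G)$ \cite[Example 4.10]{MK06}. The gradient term and the integral over $\partial G$ are then lower semicontinuous. Let $\square_i$ be the cell of $x_i$. The means of $u_\eps$ over $\partial B_i$ and over $\square_i$ differ by at most $Cd_i^{1-n/2}\|\nabla u_\eps\|_{\L(\square_i)}$. The squares of these differences, weighted by $\HH(\partial B_i)$, sum to $O(\max d_i)$. Jensen's inequality now gives $\liminf\beta\sum_i\int_{\partial B_i}u_\eps^2\,d\HH\ge\int Vu^2dx$.
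\end{proof}

\begin{lemma}\label{l:crack}
Let $B$ be bounded and smooth, and let $\bw\in\S^m$ have compact support in $B$. There is $\fb\in\CC(B)$ such that $\fb[\bw]\le\fr_{J_\bw}[\bw]$ and
\[
J_v\subset J_\bw\cup\partial B,\qquad\fb[v]\ge\fr_{J_\bw\cup\partial B}[v]\qquad\text{for all }v\in\dom\fb\cap\S .
\]
\end{lemma}

\begin{proof}
Put $K=J_\bw\cup\partial B$. Take $\bw_k,\Sigma_k$ from Theorem~\ref{ct}, in a cube containing $\overline B$. Multiply $\bw_k$ by a fixed cut-off function that is supported in $B$ and equals $1$ on the support of $\bw$.

Let $\delta_k=1_B\operatorname{dist}(\cdot,\Sigma_k\cup\partial B)$. As $t\to0$, the quantity $t^{-1}\int_{\{0<\delta_k<t\}}(1+|\bw_k|^2)\,dx$ tends to a limit not exceeding
\[
A_k=\HH(\partial B)+\int_{\Sigma_k\cap\overline B}\big(2+|\bw_k^+|^2+|\bw_k^-|^2\big)d\HH .
\]
Mollify $\delta_k$ at scale $t^2$. By the coarea formula and Sard's theorem, for small $t$ some superlevel set $G_k\Subset B\setminus\Sigma_k$ of the mollified function is smooth and satisfies
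\[
|B\setminus G_k|\le1/k,\qquad\int_{\partial G_k}(1+|\bw_k|^2)\,d\HH\le A_k+1/k .
\]
Let $\fb$ be a subsequential limit of $\fa_{G_k,\beta}$. Testing with $\bw_k1_{G_k}$ and $1_{G_k}$ gives
\[
\fb[\bw]+\fb[1_B]\le\fr_K[\bw]+\fr_K[1_B].
\]
By Theorem~\ref{th1}, $\fb$ is a relaxed Robin form. Its crack $K'$ contains $K$, because $1_B$ and the components of $\bw$ lie in its domain, and $\fb\ge\fr_{K'}$. The last inequality therefore forces $\HH(B\cap K'\setminus K)=0$ and $\fb[\bw]\le\fr_K[\bw]=\fr_{J_\bw}[\bw]$.
\end{proof}

\section{Realisation of a relaxed form}\label{s:real}

\begin{proposition}\label{main}
Let $\Omega$ be Lipschitz, let $B\supset\overline\Omega$ be bounded and open, let $\fa\in\RR(\Omega)$ and $\bu\in\D^m$. For all $\rho,\sigma\in(0,\frac12)$ there is $\fb\in\CC(B)$ such that
\begin{equation}\label{goal}
\fa\le(1+C_\rho\sigma)\,\fb,\qquad\fb[\bu]\le\fa[\bu]+C(\rho+\sigma).
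\end{equation}
Here $C$ depends only on $n,\beta,\Omega,\fa,\bu$, and $C_\rho$ depends also on $\rho$.
\end{proposition}

The proof occupies this section. The jumps of $\bu$ will be produced by Lemma~\ref{l:crack}. The rest of $\fa$ will be replaced by an electrical network on a grid of mesh $\ell$, and the network will be built from thin pipes. The symbol $o(1)$ refers to $\ell\to0$ along a sequence, with $\rho$ and $\sigma$ fixed. We put $d=n-1$ and $\theta=(d-1)/d$.

\subsection{The auxiliary form}
Let $\Gamma=J_\bu$. Since $\HH(\Gamma)<\infty$, we may define on $\D$
\[
\fc=\fa-(1-\sigma)\fr_\Gamma=\sigma\fr_\Gamma+\beta\int_{K\setminus\Gamma}\big((u^+)^2+(u^-)^2\big)d\HH+\fs .
\]
Because $\sigma\fa\le\fc\le\fa$, this extends to a form with $\dom\fc=\dom\fa$. Localising the integrals in the obvious way, and $\fs$ by Lemma~\ref{l:meas}, we get measures $\fc(u,v)$ and $\fc(u)=\fc(u,u)$. They satisfy $0\le\fc(u\wedge c)\le\fc(u)$ for $c\ge0$, and
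\begin{equation}\label{leib}
\fc[u,\varphi v]=\int\varphi\,d\fc(u,v)+\sigma\int v\,\nabla u\cdot\nabla\varphi\,dx .
\end{equation}
The maps $u\mapsto\nabla u$ and $u\mapsto\fc(u,v)$, and formula \eqref{leib}, extend by continuity to $u\in\dom\fc$.

For $f\in\L(\Omega)$, let $\psi_f\in\dom\fc$ solve $\fc[\psi_f,v]=(f,v)$ for all $v\in\dom\fc$. Fix a dense sequence $(f_j)$ in $\L(\Omega)$ and write $\psi_j=\psi_{f_j}$.

\subsection{The grid}
Consider a shifted grid of open cubes $Q$ of side $\ell$. Let $P_Q$ and $P'_Q$ be the concentric cubes of sides $\rho\ell$ and $\rho\ell/2$, and let $P=\bigcup P_Q$. We fix the following periodic layout for $\ell=1$ and rescale it.
\begin{itemize}
\item A \emph{switch} $Z_Q$ is a small homothetic copy of $[-2,2]^d\times[0,1]$. It lies in $P_Q'$, together with a free layer above it. The part of its bottom corresponding to $[-1,1]^d$ contains $2n+1$ disjoint $d$-cubes, called \emph{ports}.
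\item An open cube $H_Q\subset P'_Q$ lies below $Z_Q$, and its top face is one of the ports.
\item For each face $F$ between cubes $Q,Q'$ there is a \emph{duct} in $\overline{Q\cup Q'}$. This is a bi-Lipschitz image of $[0,1]^n$, straight near its ends. Its two end faces are mapped by similarities onto a port of $Z_Q$ and a port of $Z_{Q'}$. Each port is used once.
\item For each such $F$ there is a connected Lipschitz open set $U_F\subset\overline{Q\cup Q'}$ containing $H_Q$ and $H_{Q'}$.
\end{itemize}
The ducts are mutually disjoint, avoid the free layers, and meet the switches only at ports. No duct, switch or free layer meets any $U_F$. Since $n\ge3$, such a layout is obtained by thickening disjoint polygonal arcs.

Fix a Borel representative of $\bu$ and set
\[
g(x)=\ell^{-n-2}\int_{|y|_\infty\le\ell}\min\{|\bu(x+y)-\bu(x)|^2,\ell\}\,dy .
\]
Slicing in the direction $y$ gives
\[
\int\min\{|\bu(x+y)-\bu(x)|^2,\ell\}\,dx\le|y|^2\|\nabla\bu\|^2+\ell|y|\HH(\Gamma).
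\]
Hence $\int g\,dx\le C$. Let $\bz_Q$ be a componentwise median of $\bu$ on $Q$. For each $x$ and $i$, the inequality $|u_i(x)-u_i(x')|\ge|u_i(x)-z_{Q,i}|$ holds for at least half of the points $x'\in Q$. Therefore
\begin{equation}\label{med}
\min\{|\bu(x)-\bz_Q|^2,\ell\}\le C\ell^2g(x)\quad(x\in\overline Q),\qquad\sum_Q\int_Q|\bu-\bz_Q|^2dx\le C\ell .
\end{equation}

For almost every shift the following holds. The traces of $\bu$ on the faces and on $\partial P$ are the restrictions of the representative. On each face $\bu|_F\in SBV(F)$, with gradient bounded by $|\nabla\bu|$ and jump set in $\Gamma\cap F$. Every grid hyperplane $\{x_i=t\}$ is a Lebesgue point of each of the maps $t\mapsto\nabla\psi_j|_{\{x_i=t\}}\in\L(\R^d)$. Put
\begin{align*}
E(F)&=\int_F(|\nabla\bu|^2+g)\,d\HH+\HH^{n-2}(\Gamma\cap F),\\
X&=\int_P(|\nabla\bu|^2+\rho^{-2}g)\,dx+\HH(\Gamma\cap\overline P)+\ell\int_{\partial P}g\,d\HH .
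\end{align*}
The means of $\ell\sum_FE(F)$ and $X$ over all shifts are at most $C$ and $C\rho^{n-2}\le C\rho$. Also, for $h\in\mathsf L^1(\R^n)$, the sum $\ell\sum_F\int_Fh\,d\HH$ tends to $n\int h\,dx$ in mean over the shifts. (This is clear for $h\in C_c$ and follows in general by density.) By Chebyshev's inequality and a diagonal argument, we can choose the shift for each $\ell$ so that
\begin{equation}\label{shift}
\ell\sum_FE(F)\le C,\qquad X\le C\rho,\qquad\ell\sum_F\int_Fh\,d\HH\to n\int h\,dx
\end{equation}
for all the functions $h=|\nabla\psi_j|^21_{\{|\nabla\psi_j|>k\}}$ with $j\geq1$ and $k=0,1,\dots$

We next make $\bu$ constant on each $P_Q'$. Let $\pi$ be the projection of $\R^m$ onto the ball of radius $\sqrt\ell$ about $0$. Let $\zeta_Q$ be a cut-off function with values in $[0,1]$ that vanishes on $P'_Q$, equals $1$ on $\partial P_Q$, and has $|\nabla\zeta_Q|\le C/(\rho\ell)$. Set
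\[
\bu'=\bz_Q+\zeta_Q\,\pi(\bu-\bz_Q)\ \text{ in }P_Q,\qquad\bu'=\bu\ \text{ outside }P .
\]
New jumps occur only at points of $\partial P_Q$ where $|\bu-\bz_Q|>\sqrt\ell$, and there $1\le C\ell g$. By \eqref{med} and \eqref{shift},
\begin{equation}\label{clean}
\bu'\to\bu\ \text{ in }\L,\qquad\HH(J_{\bu'})\le C,\qquad\fr_{J_{\bu'}}[\bu']\le\fr_\Gamma[\bu]+C\rho .
\end{equation}

\subsection{Terminals}
Let $\mathcal Q$ be the set of cubes whose closure meets $\overline\Omega$. From now on, $F$ denotes a face common to two cubes $Q,Q'\in\mathcal Q$, and $\partial'Q$ is the union of such faces of $Q$. The remaining faces do not meet $\overline\Omega$.

By the relative isoperimetric inequality there is $c_\rho>0$ with the following property. If a subset of $U_F$ and its complement in $U_F$ both have volume at least $|H_Q|/2$, then its perimeter in $U_F$ is at least $2c_\rho\ell^d$. Call $F$ \emph{good} if $\HH(J_{\bu'}\cap U_F)\le c_\rho\ell^d$, and \emph{bad} otherwise. By \eqref{clean} there are at most $C_\rho\ell^{-d}$ bad faces.

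For each $F$, partition $\R^m$ into cubes of side $\sqrt\ell$. Call such a cube \emph{far} if its distance from $\bz_Q$ or from $\bz_{Q'}$ exceeds $\sqrt\ell$. The preimages of the far cubes under $\bu|_F$ which have positive measure are called \emph{terminals} $F_p$. Let $\bz_p$ be the centre of the corresponding cube, let $s_p=\HH(F_p)$, and let $F_0$ be the rest of $F$.

Let $X_F\subset F$ be the set of approximate continuity points of $\bu|_F$ where the approximate limit is more than $\sqrt\ell$ away from $\bz_Q$ or from $\bz_{Q'}$. By \eqref{med}, $\sum_ps_p\le\HH(X_F)\le C\ell E(F)$. Outside the jump set, the reduced boundaries of the terminals lie in $X_F$, on level sets of the components of $\bu$. Average over the translations of the partition of $\R^m$ and use the coarea formula. For some translation, the sum of the perimeters of the terminals in $F$ is at most
\[
C\HH^{n-2}(\Gamma\cap F)+C\ell^{-1/2}\int_{X_F}|\nabla\bu|\,d\HH\le CE(F).
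\]
If $s_p\le\ell^d/2$, the relative isoperimetric inequality in $F$ bounds $s_p^\theta$ by $C$ times the perimeter of $F_p$. Otherwise $s_p^\theta\le Cs_p/\ell$. Hence $\sum_ps_p^\theta\le CE(F)$.

On a bad face, we declare $F_0$ to be one more terminal, with $\bz_p=\bz_Q$, provided it has positive measure. Summing over all faces, we obtain
\begin{equation}\label{term}
\sum_ps_p+\ell\sum_ps_p^\theta\le C_\rho,\qquad|\bu-\bz_p|^2\le C\ell\ \text{ on }F_p .
\end{equation}
On the set $F_0$ of a good face, \eqref{med} gives
\begin{equation}\label{major}
|\bu-\bz_Q|^2+|\bu-\bz_{Q'}|^2\le C\ell^2g .
\end{equation}
By \eqref{term} and the last part of \eqref{shift}, $\ell\sum_p\int_{F_p}|\nabla\psi_j|^2d\HH\to0$ for every $j$. Choose $\tau=\tau_\ell\to0$ so slowly that
\begin{equation}\label{tau}
\tau^{-1}\ell\sum_p\int_{F_p}|\nabla\psi_j|^2\,d\HH\to0\qquad\text{for every }j .
\end{equation}

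\subsection{The network}
The \emph{nodes} are the terminals and the cubes of $\mathcal Q$. Let $z$ be a real function on the nodes. Define two functions $\hat z$ and $\kappa$ on $\partial'Q$. On a terminal $F_p$ put $\hat z=z_p$ and $\kappa=\tau$. On the rest of $\partial'Q$ put $\hat z=z_Q$ and $\kappa=\sigma$. Using inner traces, set
\[
N_Q[z]=\inf_{v\in\D}\Big\{\fc(v)(Q)+\ell^{-1/2}\int_Q(v-z_Q)^2dx+\ell^{-1}\int_{\partial'Q}\kappa\,(v-\hat z)^2d\HH\Big\},
\qquad N=\sum_{Q\in\mathcal Q}N_Q .
\]
Each $N_Q$ is a nonnegative quadratic form in $z_Q$ and the values at the terminals on $\partial'Q$. Replacing $v$ by $v\wedge c$ shows that $N_Q[z\wedge c]\le N_Q[z]$ for $c\ge0$. The case $c=0$ shows that the off-diagonal entries of $N_Q$ are nonpositive. The case $c=1$ shows that its row sums are nonnegative. Thus
\[
N_Q[z]=\sum c_{pq}(z_p-z_q)^2+\sum k_{p,Q}\,z_p^2,\qquad c_{pq},\,k_{p,Q}\ge0 .
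\]
Taking $v=0$, we see that the diagonal entry of a terminal $p$ is at most $\tau s_p/\ell$.

Let $\bz$ consist of the values $\bz_Q$ and $\bz_p$. Test with the components of $\bu$ and use \eqref{med}, \eqref{shift}, \eqref{term} and \eqref{major}. This gives
\begin{equation}\label{Nup}
N[\bz]\le\fc[\bu]+C\sigma+o(1).
\end{equation}

We bound $N$ from below by duality. In \eqref{leib} take $u=\psi_j$, and let $\varphi$ increase to $1_Q$ through products of piecewise linear functions of one variable. By the Lebesgue point property and the existence of traces of $v\in\D$,
\[
\fc(\psi_j,v)(Q)=\int_Qf_jv\,dx+\sigma\int_{\partial'Q}v\,\partial_\nu\psi_j\,d\HH .
\]
Insert this in the inequality $\fc(v)(Q)\ge2\fc(\psi_j,v)(Q)-\fc(\psi_j)(Q)$, and complete the squares in $v-z_Q$ and $v-\hat z$. We get
\[
N_Q[z]\ge2z_Q\int_Qf_j+2\sigma\int_{\partial'Q}\hat z\,\partial_\nu\psi_j-\fc(\psi_j)(Q)-\ell^{1/2}\int_Qf_j^2-\sigma^2\ell\int_{\partial'Q}\frac{|\nabla\psi_j|^2}{\kappa}.
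\]
Sum over $Q$. The contributions of the terminals to the second term cancel. By \eqref{shift} and \eqref{tau},
\begin{equation}\label{Nlow}
N[z]\ge2\Lambda_j(z)-M_j-o(1),\qquad M_j=\fc[\psi_j]+2n\sigma\|\nabla\psi_j\|^2,
\end{equation}
where $o(1)$ does not depend on $z$, and
\begin{equation}\label{Lam}
\Lambda_j(z)=\sum_Qz_Q\int_Qf_j\,dx+\sigma\sum_{F\text{ good}}(z_Q-z_{Q'})\int_{F_0}\partial_\nu\psi_j\,d\HH .
\end{equation}
Here $\nu$ points from $Q$ to $Q'$.

\subsection{Sparsification}
Fix $Q$. A terminal on $\partial'Q$ has \emph{class} $k\geq0$ if $2^{-k-1}<s_p\ell^{-d}\le2^{-k}$. Let $n_k$ be the number of such terminals. Every edge of $N_Q$ has at least one terminal endpoint, and we assign to it the largest class of its terminal endpoints. The edges of class $k$ involve at most $1+n_0+\dots+n_k$ nodes, and there are none if $n_k=0$.

Apply Theorem~\ref{bss} to each class in each cube. We obtain a form
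\[
N'[z]=\sum_{e=pq}c_e(z_p-z_q)^2+\sum_pk_pz_p^2,\qquad N\le N'\le(1+\sigma)N,
\]
where $c_e>0$ and every edge belongs to one cube. Comparing diagonal entries gives $\sum_{e\ni p}c_e\le4\tau s_p/\ell$ for each terminal $p$. Define radii by
\begin{equation}\label{re}
r_e^d=c_e\,\ell\,\tau^{-1/2}.
\end{equation}
Then $\sum_{e\text{ in }Q}r_e^d\le C\sqrt\tau\,\ell^d$, and an edge of class $k$ has $r_e^d\le4\sqrt\tau\,2^{-k}\ell^d$. Summing a geometric series,
\[
\sum_{k:\,n_k>0}2^{-k\theta}(1+n_0+\dots+n_k)\le C\sum_k2^{-k\theta}n_k .
\]
Together with \eqref{term}, this yields the estimate that will control the area of the pipes:
\begin{equation}\label{small}
\ell\sum_er_e^{d-1}\le C_\sigma\tau^{\theta/2}\,\ell\sum_ps_p^\theta=o(1).
\end{equation}

By \eqref{Nlow}, $\Lambda_j(z)^2\le(M_j+o(1))N'[z]$. So the Riesz theorem gives numbers $I_{e,j}$, $I_{p,j}$ such that
\begin{equation}\label{curr}
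\Lambda_j(z)=\sum_{e=pq}I_{e,j}(z_p-z_q)+\sum_pI_{p,j}z_p,\qquad
\sum_e\frac{I_{e,j}^2}{c_e}+\sum_{k_p>0}\frac{I_{p,j}^2}{k_p}\le M_j+o(1),
\end{equation}
with $I_{p,j}=0$ if $k_p=0$. Choose weights $w_e>0$ such that
\begin{equation}\label{weights}
\sum_e\frac{w_e}{c_e}\le2,\qquad I_{e,j}^2\le2^jw_e\sum_{e'}\frac{I_{e',j}^2}{c_{e'}}\quad\text{for all }e\text{ and }j\ge1 .
\end{equation}

\subsection{The pipes}
We use an elementary packing fact. A family of $d$-cubes can be placed disjointly in a given $d$-cube if its total volume is a sufficiently small fraction of that cube's volume. (Round the sides up to dyadic values and place the largest first.) As $\tau\to0$, there is room for everything below.

\emph{Hubs.} The hub of a cube node is $H_Q$. Terminals without edges are discarded. For every other terminal $p\subset F$, take a $d$-cube of side $C(\sum_{e\ni p}(r_e/\ell)^d)^{1/d}$ in the base of the model cube $[0,1]^n$ of the duct of $F$. Choose these $d$-cubes disjoint, with $C=C_\rho$ large. The hub $H_p$ is the image of the open prism over this $d$-cube. It has one end on $Z_Q$ and one on $Z_{Q'}$. For each edge $e$ of $Q$ and each endpoint $p$ of $e$, reserve a $d$-cube of side $Lr_e$ on the end of $H_p$ that lies on $Z_Q$. These cubes are chosen disjoint.

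\emph{Resistors.} For each edge $e=pq$ of $Q$, place two parallel $n$-cubes of side $Lr_e$, called \emph{blocks}, on the part of the top of $Z_Q$ corresponding to $[-1,1]^d$. They are at distance $r_e$ from each other; one belongs to $p$ and one to $q$. Join them by a straight \emph{neck} of length $r_e$ whose cross-section is a $d$-cube of side $a_e$, where $a_e^d=c_er_e$. By \eqref{re}, $\max_e a_e/r_e\to0$. Resistors of different edges are disjoint.

\emph{Tubes.} Apply Lemma~\ref{l:braid}, rescaled, in each switch. It joins the cube reserved for $(e,p)$ to the base of the corresponding block by a tube $O_{e,p}$ of radius $r_e$. We use the weight $w_e$ for both tubes of $e$. By \eqref{re} and \eqref{weights}, the constants of the tubes satisfy
\begin{equation}\label{res}
\sum_{e,p}w_eR_{e,p}\le C_\rho\sum_ew_e\,\ell\,r_e^{-d}\le C_\rho\sqrt\tau .
\end{equation}

Let $Y$ be the union of the terminal hubs, tubes, blocks and necks. Since $\theta<1$, the boundary of a terminal hub has area at most $C_\rho\ell\sum_{e\ni p}r_e^{d-1}$. So \eqref{small} shows that the boundaries of all the pieces of $Y$ have total area $o(1)$. By the isoperimetric inequality, $|Y|=o(1)$.

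Define $\bu''$ as follows. It equals $\bz_p$ on the hub, the tubes and the blocks of a node $p$. It is affine along each neck, interpolating between the values on the two blocks. Elsewhere it equals $\bu'$. This is consistent on $H_Q$, where $\bu'=\bz_Q$. Then $\bu''\in\S^m$ is bounded by $C$, and $\bu''\to\bu$ in $\L$. It has no jumps inside the hubs, tubes, blocks and necks, or across the windows through which they are joined. Also, $\bu''=\bu'$ on each $U_F$.

Let $B_\ell\subset B$ be a smooth open set that contains the closures of the cubes of $\mathcal Q$ and lies within distance $C\ell$ of $\Omega$. Apply Lemma~\ref{l:crack} to $B_\ell$ and $\bu''$. Add to the resulting form the potential
\[
V=\sum_pk_p|H_p|^{-1}1_{H_p},
\]
where the sum runs over all nodes that have a hub. By Lemma~\ref{l:pot} we obtain $\fb_\ell\in\CC(B)$. Let $\fb\in\CC(B)$ be the limit of a subsequence.

\subsection{The upper bound}
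The neck of $e=pq$ contributes exactly $c_e|\bz_p-\bz_q|^2$ to $\|\nabla\bu''\|^2$. By \eqref{clean} and \eqref{Nup},
\[
\fb_\ell[\bu'']\le\fr_{J_{\bu'}}[\bu']+N'[\bz]+o(1)\le\fr_\Gamma[\bu]+\fc[\bu]+C(\rho+\sigma)+o(1).
\]
Since $\fr_\Gamma+\fc=\fa+\sigma\fr_\Gamma$, this proves the second inequality in \eqref{goal}.

\subsection{The lower bound}
Let $v\in\dom\fb\cap\S$. It vanishes almost everywhere outside $\Omega$. Take a uniformly bounded recovery sequence $v_\ell\in\dom\fb_\ell\cap\S$. By Lemma~\ref{l:crack}, $J_{v_\ell}\subset J_{\bu''}\cup\partial B_\ell$, and
\[
\fb_\ell[v_\ell]\ge\mathcal E_\ell+\int_{\R^n\setminus Y}|\nabla v_\ell|^2dx+\beta\int_{J_{\bu''}\cup\partial B_\ell}\big((v_\ell^+)^2+(v_\ell^-)^2\big)d\HH,
\]
where $\mathcal E_\ell=\int_Y|\nabla v_\ell|^2dx+\int Vv_\ell^2\,dx$. Put $\mathcal E=\liminf\mathcal E_\ell$. Lemma~\ref{l:lsc}(a),(c), with $\bw_\ell=\bu''$, gives
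\begin{equation}\label{split}
\fb[v]\ge\mathcal E+\fr_\Gamma[v].
\end{equation}

Let $z_p$ be the mean of $v_\ell$ over $H_p$, and put $z_p=0$ for discarded terminals. We estimate $\Lambda_j(z)$ in two ways.

\emph{First estimate.} The function $v_\ell$ is of class $\H$ in the pipes and across their windows. Write $z_p-z_q$ as a telescoping sum of differences of means, along the chain hub, tube, block, neck, block, tube, hub. The terms are estimated as follows.
\begin{itemize}
\item \emph{Necks.} The difference $\Delta_e$ between the means on the two ends of the neck satisfies $c_e\Delta_e^2\le\int_{\rm neck}|\nabla v_\ell|^2dx$. Also $\sum k_pz_p^2\le\int Vv_\ell^2dx$.
\item \emph{Blocks.} By the scale-invariant trace embedding $\H\hookrightarrow\mathsf L^{2d/(d-1)}$, the squared difference between the means on the two windows of a block is at most $Ca_e^{1-d}\int_{\rm block}|\nabla v_\ell|^2dx$. Here $c_ea_e^{1-d}=a_e/r_e=o(1)$.
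\item \emph{Hubs.} A hub is uniformly bi-Lipschitz equivalent to a prism of length $\ell$ and width at most $C_\rho\ell$. Hence the integral of $|v_\ell-z_p|^2$ over its ends is at most $C_\rho\ell\int_{H_p}|\nabla v_\ell|^2dx$. Its windows $D_{e,p}$ are disjoint, and $c_e\le C\sqrt\tau\,\HH(D_{e,p})/\ell$. Therefore
\[
\sum_{e\ni p}c_e\big|(v_\ell)_{D_{e,p}}-z_p\big|^2\le C_\rho\sqrt\tau\int_{H_p}|\nabla v_\ell|^2dx .
\]
\item \emph{Tubes.} By Lemma~\ref{l:braid}(c), their contribution to the first sum in \eqref{curr} is at most $(\sum_{e,p}I_{e,j}^2R_{e,p})^{1/2}\|\nabla v_\ell\|$. For fixed $j$ this is $o(1)$, by \eqref{weights} and \eqref{res}.
\end{itemize}
Apply the Cauchy--Schwarz inequality in \eqref{curr}. Only the necks and the potential contribute in the limit, and we get
\begin{equation}\label{first}
2\Lambda_j(z)\le M_j+\mathcal E_\ell+o(1).
\end{equation}

\emph{Second estimate.} By \eqref{trans} for $\fb_\ell$, we have $\sum_Q\int_Q|v_\ell-z_Q|^2dx\le C_\rho\ell\,\fb_\ell[v_\ell]$. So the first sum in \eqref{Lam} tends to $(f_j,v)$.

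Now let $F$ be good, and let $t$ lie strictly between the medians of $v_\ell$ on $H_Q$ and on $H_{Q'}$. The set $\{v_\ell>t\}$ has perimeter at least $2c_\rho\ell^d$ in $U_F$. The part of its reduced boundary that lies in $J_{v_\ell}$ has area at most $c_\rho\ell^d$. By the coarea formula, the medians differ by at most $(c_\rho\ell^d)^{-1}\int_{U_F}|\nabla v_\ell|\,dx$. Poincar\'e's inequality in $H_Q$ and $H_{Q'}$ compares medians with means, so
\[
\ell^{n-2}|z_Q-z_{Q'}|^2\le C_\rho\int_{U_F}|\nabla v_\ell|^2dx .
\]
The sets $U_F$ have bounded overlap. With \eqref{shift}, the second term in \eqref{Lam} is therefore at most $C_\rho\sigma\|\nabla\psi_j\|\,\fb[v]^{1/2}+o(1)$ in absolute value.

\emph{Conclusion.} Combine the second estimate with \eqref{first} and use Young's inequality. We obtain
\begin{equation}\label{dual}
\mathcal E+C_\rho\sigma\,\fb[v]\ge2(f,v)-\fc[\psi_f]-(2n+1)\sigma\|\nabla\psi_f\|^2
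\end{equation}
for $f=f_j$, and by continuity for all $f\in\L(\Omega)$. We have $\sigma\|\nabla\psi_f\|^2\le\fc[\psi_f]$ and $\fc[v]=\sup_f\{2(f,v)-\fc[\psi_f]\}$. So \eqref{dual} shows that $v\in\dom\fc$, that is, $v\in\D$.

The functions $\psi_f$ are dense in $\dom\fc$. Letting $\psi_f\to v$ in \eqref{dual} gives
\[
\mathcal E+C_\rho\sigma\,\fb[v]\ge\fc[v]-(2n+1)\sigma\|\nabla v\|^2 .
\]
Now use \eqref{split}, together with $\|\nabla v\|^2\le\fb[v]$ and $\fc+\fr_\Gamma\ge\fa$. This gives $\fa[v]\le(1+C_\rho\sigma)\fb[v]$. Such $v$ form a core of $\fb$, and $\fa$ is lower semicontinuous. The first inequality in \eqref{goal} follows, and Proposition~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{th2}}\label{s:dens}

Let $(u_i)$ be dense in $\D$ for the form norm, and let $B\supset\overline\Omega$ be bounded and open. Apply Proposition~\ref{main} to $\bu=(u_1,\dots,u_m)$, choosing first $\rho$ and then $\sigma$ small. The two inequalities in \eqref{goal} together control each component separately. We obtain $\fb_m\in\CC(B)$ with
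\[
\fa\le(1+1/m)\fb_m,\qquad\fb_m[u_i]\le\fa[u_i]+1/m\quad(i\le m).
\]
Let $\fb$ be the limit of a subsequence. Lower semicontinuity of $\fa$ gives $\fb\ge\fa$. Also $\fb[u_i]\le\fa[u_i]$ for all $i$, so $\fb\le\fa$ by density. Hence $\fa\in\CC(B)$.

It remains to move the approximating sets into $\Omega$. Since $\Omega$ is Lipschitz, there is a smooth compactly supported vector field $W$ such that $\Theta_t=\mathrm{id}+tW$ maps $\overline\Omega$ into $\Omega$ for small $t>0$. Apply the previous paragraph with $B=\Theta_t^{-1}(\Omega)$. We get smooth sets $G_t\Subset\Theta_t^{-1}(\Omega)$ with $\fa_{G_t,\beta}\to\fa$ as $t\to0$. A change of variables gives
\[
\fa_{\Theta_t(G_t),\beta}[v\circ\Theta_t^{-1}]=(1+O(t))\,\fa_{G_t,\beta}[v],
\]
uniformly in $v$. Composition with $\Theta_t^{\pm1}$ preserves $\L$-limits. So the Robin forms of $\Theta_t(G_t)\Subset\Omega$ also converge to $\fa$. By the proof of Theorem~\ref{th1}, their resolvents converge in norm. \qed

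\section{The case without cracks revisited}\label{s:nocrack}

\begin{proof}[Proof of Theorem~\ref{th3}]
We absorb the integral over $K$ into $\fs$, and so take $K=\varnothing$.

Let $u\in\D$, and let $\varphi\in\H(\R^n)$ be bounded. Choose uniformly bounded Lipschitz functions $\varphi_k\to\varphi$, in $\H$ and quasi-everywhere. By Lemma~\ref{l:meas}, $\varphi_ku$ is bounded in $\dom\fa$. Hence $\varphi u\in\D$ and $\varphi_ku\rightharpoonup\varphi u$ in $\dom\fa$. Take in particular $\varphi=0$, with $\varphi_k\ge0$ equal to $1$ on a compact set of zero capacity. This shows that $\fs(u)$ vanishes on sets of zero capacity. Consequently $\fs(\varphi u,v)=\tilde\varphi\,\fs(u,v)$ for all bounded $\varphi\in\H$, and
\[
\tilde w^2\fs(u)=\fs(uw)=\tilde u^2\fs(w)\qquad(u,w\in\D).
\]
The measure $\fs(u)$ vanishes on $\{\tilde u=0\}$. Indeed, $T_ju\to u$ in the form norm, and $T_ju=\varphi u$ with a bounded $\varphi\in\H$ vanishing on that set.

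Let $(w_i)$ be dense in $\D$, and put $w=\sum c_i|w_i|\in\D$ with sufficiently small $c_i>0$. Every $u\in\D$ vanishes quasi-everywhere on $\{\tilde w=0\}$. On $\{\tilde w>0\}$ define $\mu=\tilde w^{-2}\fs(w)$. On subsets of $\{\tilde w=0\}$ let $\mu$ be $\infty$ if they have positive capacity, and $0$ otherwise. Then $\fs[u]=\int\tilde u^2d\mu$ on $\D$. So the stated formula holds on $\dom\fa$, and $\dom\fa\subset\H\cap\L(\mu)$.

Conversely, let $0\le v\in\H\cap\L(\mu)$. Then $\tilde v=0$ quasi-everywhere on $\{\tilde w=0\}$. By the description of closed ideals in \cite{St}, such a function is an $\H$-limit of functions $v_k$ with $0\le v_k\le C_kw$. Replacing $v_k$ by $v_k\wedge v$, we may assume $v_k\le v$. Each $T_jv_k$ is the product of $w$ and a bounded $\H$-function. It therefore lies in $\D$, and $\fa[T_jv_k]\le\|\nabla v_k\|^2+\int\tilde v^2d\mu$. Lower semicontinuity gives $v\in\dom\fa$.

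Finally, suppose that $\fa_{G_k,\gamma_k}\to\fa$ and $\inf\gamma_k\to\infty$. Then Theorem~\ref{th1} applies with every value of $\beta$. So for $u\in\D$ and all $\beta>0$,
\[
\beta\int_{J_u}\big((u^+)^2+(u^-)^2\big)d\HH\le\fa[u].
\]
Hence $\HH(J_u)=0$, and $u\in\H(\R^n)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BSS} J. Batson, D. A. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012); arXiv:0808.0163.
\bibitem{Bo} D. I. Borisov, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term, arXiv:2205.09490.
\bibitem{BK} D. I. Borisov, J. K\v r\'\i\v z, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit, arXiv:2204.04829.
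\bibitem{Br88} A. Brillard, Asymptotic analysis of two elliptic equations with oscillating terms, RAIRO Mod\'el. Math. Anal. Num\'er. 22 (1988).
\bibitem{BG10} D. Bucur, A. Giacomini, A variational approach to the isoperimetric inequality for the Robin eigenvalue problem, Arch. Ration. Mech. Anal. 198 (2010).
\bibitem{BG16} D. Bucur, A. Giacomini, Shape optimization problems with Robin conditions on the free boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).
\bibitem{BGT16} D. Bucur, A. Giacomini, P. Trebeschi, The Robin-Laplacian problem on varying domains, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{BGT22} D. Bucur, A. Giacomini, P. Trebeschi, Stability results for the Robin-Laplacian on nonsmooth domains, SIAM J. Math. Anal. 54 (2022).
\bibitem{CS} M. Camar-Eddine, P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, Math. Models Methods Appl. Sci. 12 (2002).
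\bibitem{CM82} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar, Vol. II, Pitman, 1982.
\bibitem{CT} G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, Nonlinear Anal. 38 (1999).
\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DFZ} G. Dal Maso, G. Franzina, D. Zucco, Transmission conditions obtained by homogenisation, arXiv:1805.01736.
\bibitem{DMM} G. Dal Maso, U. Mosco, Wiener's criterion and $\Gamma$-convergence, Appl. Math. Optim. 15 (1987).
\bibitem{DD} E. N. Dancer, D. Daners, Domain perturbation for elliptic equations subject to Robin boundary conditions, J. Differential Equations 138 (1997).
\bibitem{Fr} M. Friedrich, A piecewise Korn inequality in SBD and applications to embedding and density results, SIAM J. Math. Anal. 50 (2018).
\bibitem{Go} M. Gobbino, Finite difference approximation of the Mumford--Shah functional, Comm. Pure Appl. Math. 51 (1998).
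\bibitem{GG} M. Gromov, L. Guth, Generalizations of the Kolmogorov--Barzdin embedding estimates, Duke Math. J. 161 (2012).
\bibitem{Ka89} S. Kaizu, The Poisson equation with semilinear boundary conditions in domains with many tiny holes, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989).
\bibitem{KP} A. Khrabustovskyi, M. Plum, Operator estimates for homogenization of the Robin Laplacian in a perforated domain, arXiv:2106.10216.
\bibitem{MK06} V. A. Marchenko, E. Ya. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.
\bibitem{Sa26} N. Sato, Asymptotic analysis of Dirichlet problems in supercritically perforated domains via quantification by torsional rigidity, arXiv:2610.33621.
\bibitem{St} P. Stollmann, Closed ideals in Dirichlet spaces, Potential Anal. 2 (1993).
\end{thebibliography}

\end{document}
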